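\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Amp}{{\rm Amp}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}

\title{Subsolutions and complex Monge-Amp\`ere equations\\ with prescribed singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Darvas, Di Nezza and Lu that complex Monge-Amp\`ere equations in a big class on a compact K\"ahler manifold are uniquely solvable in every model singularity type of positive mass. We show directly that a non-pluripolar measure whose mass is less than that of a potential $\psi$ has a subsolution lying below $\psi$. Existence, uniqueness, the relative $L^\infty$ estimate, the Aubin-Yau equation and the log-concavity of volume each follow from this fact in a few steps.
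\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. The subject of this note is the complex Monge-Amp\`ere equation on $X$, for potentials whose singularities are fixed in advance.

Yau \cite{Ya78} solved $(\omega+i\partial\bar\partial u)^n=f\omega^n$ for smooth positive $f$ of the correct integral, and Ko{\l}odziej \cite{Ko98} found bounded solutions for $f\in L^p$, $p>1$. Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ10} extended the theory to big classes and non-pluripolar measures. Their solutions have the largest mass that the class allows. Darvas, Di Nezza and Lu then found solutions with heavier singularities, first under an assumption on the unbounded locus \cite{DDL18} and later in general \cite{DDL21a}. We show that the passage from \cite{BEGZ10} to the general case is much shorter than the existing proofs suggest.

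\medskip\noindent\textbf{Complex Monge-Amp\`ere equations with prescribed singularity.}
Fix a smooth closed real $(1,1)$-form $\theta$ whose class is big. For $u\in\PSH(X,\theta)$, let $\theta_u^n$ be the non-pluripolar Monge-Amp\`ere measure of $\theta_u:=\theta+i\partial\bar\partial u$. We write $u\preceq v$ if $u\le v+C$ for a constant $C$, and $[u]=[v]$ if $u\preceq v\preceq u$. A potential $\phi$ has \emph{model type singularity} if $[\phi]=[P_\theta[\phi]]$, where
\[
P_\theta[\phi]:=\big(\sup\{w\in\PSH(X,\theta)\ :\ w\le 0,\ w\preceq\phi\}\big)^*.
\]
The following is the main theorem of \cite{DDL21a}.

\begin{thmA}
Let $\phi\in\PSH(X,\theta)$ have model type singularity, and let $0\le f\in L^p(\omega^n)$, $p>1$, satisfy $\int_Xf\omega^n=\int_X\theta_\phi^n>0$.
\begin{itemize}
\item[(i)] The equation $\theta_u^n=f\omega^n$ has a solution $u\in\PSH(X,\theta)$ with $[u]=[\phi]$, and any two such solutions differ by a constant.
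\item[(ii)] For every $\lambda>0$, the equation $\theta_u^n=e^{\lambda u}f\omega^n$ has exactly one solution $u\in\PSH(X,\theta)$ with $[u]=[\phi]$.
\end{itemize}
\end{thmA}

\begin{remark*}
We also obtain the two refinements proved in \cite{DDL21a}. The bound on $u-P_\theta[\phi]$ is uniform in the data, and both equations are uniquely solvable in the relative full mass class when $f\omega^n$ is replaced by a non-pluripolar measure. See Theorems \ref{thm:estimate}, \ref{thm:CY} and \ref{thm:AY}.
\end{remark*}

\noindent\textbf{Log-concavity of the volume.}
The second theorem of \cite{DDL21a} settled a conjecture from \cite{BEGZ10}. Brackets denote the non-pluripolar product.

\begin{thmB}
Closed positive $(1,1)$-currents $T_1,\dots,T_n$ on $X$ satisfy
\[
\int_X\langle T_1\wedge\dots\wedge T_n\rangle\ \ge\ \prod_{j=1}^n\Big(\int_X\langle T_j^n\rangle\Big)^{1/n}.
\]
Consequently $T\mapsto(\int_X\langle T^n\rangle)^{1/n}$ and $T\mapsto\log\int_X\langle T^n\rangle$ are concave.
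\end{thmB}

\noindent\textbf{Subsolutions below a given potential.}
We derive both theorems from one statement, in which $\psi$ is not required to have model type singularity.

\begin{thmC}
Let $\psi\in\PSH(X,\theta)$, and let $\nu$ be a non-pluripolar measure with $\nu(X)<\int_X\theta_\psi^n$. Then there is $w\in\PSH(X,\theta)$ such that $w\le\psi$ and $\theta_w^n\ge\nu$.
\end{thmC}

To prove it, we truncate $\psi$, keep the Monge-Amp\`ere measure of the truncation where $\psi$ is very negative, discard the rest and add $\nu$. The uniqueness theorem of \cite{BEGZ10} forces the potential of the new measure to lie below the truncation, up to a fixed constant. Since subsolutions are stable under $L^1$ limits, no a priori estimate is needed to remove the truncation.

Beyond the basic calculus of non-pluripolar products, we quote three results: the theorem of \cite{BEGZ10} for potentials of full mass, the monotonicity of total masses, and the mixed Monge-Amp\`ere inequality. They are stated in Section \ref{sec:prelim}. All three predate \cite{DDL21a} and are used there as well. We use no relative capacities, energies, integration by parts, Monge-Amp\`ere measures of envelopes or fixed point theorems.

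\medskip\noindent\textbf{Relation with earlier proofs.}
The proof in \cite{DDL21a} establishes a relative Ko{\l}odziej estimate by means of capacities, and uses it to control envelopes of supersolutions. It reaches general measures through regularization and energy estimates, and obtains (ii) from Schauder's theorem. Lu and Nguyen \cite{LN19} adapted the supersolution method to Hessian equations and gave a proof of uniqueness by envelopes. Do and Vu \cite{DV20} and the survey \cite{DDL23} give variational proofs, which require the relative energy and an integration by parts formula for non-pluripolar products. In \cite{DDL23} the $L^\infty$ estimate comes from the envelope method of Guedj and Lu \cite{GL25}. Hermitian versions, based on envelopes and convergence theorems for the Monge-Amp\`ere operator, are due to Alehyane, Lu and Salouf \cite{ALS25} and to Li \cite{Li26}.

Several of our steps have precedents. The auxiliary equation \eqref{eq:aux} is closest to that of \cite[Proposition 4.1]{DDL21a}. There the mass near the poles is damped by a factor less than $1$, and the aim is a supersolution bounded from below. We keep all of that mass and obtain a subsolution bounded from above. A similar count of the mass of truncations is used in \cite[Lemma 4.3]{DDL21b} to construct envelopes. Our $L^\infty$ estimate is a De Giorgi iteration with auxiliary potentials, the method of Guo, Phong and Tong \cite{GPT23}; see \cite{Liu24,DZZ26} for relative versions. Our uniqueness proof uses Dinew's idea \cite{Di09b} of perturbing by a potential adapted to $\{u<v\}$ and applying the mixed inequality. What is new, to our knowledge, is the direct proof of Theorem C and its use as the single source of all these auxiliary potentials.

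\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} contains the quoted results and two standard lemmas. Theorem C and the $L^\infty$ estimate are proved in Section \ref{sec:sub}. The two parts of Theorem A are proved in Sections \ref{sec:CY} and \ref{sec:AY}, and Theorem B in Section \ref{sec:log}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-pluripolar products}

All measures are finite positive Borel measures, and a measure is \emph{non-pluripolar} if it vanishes on pluripolar sets. Elements of $\PSH(X,\theta)$ are not identically $-\infty$. We use the following classical facts, for which we refer to \cite{GZ17}.
\begin{itemize}
\item The set $\{u\in\PSH(X,\theta):\sup_Xu=0\}$ is compact in $L^1(\omega^n)$ and bounded in $L^q(\omega^n)$ for each $q<\infty$.
\item An inequality between $\theta$-psh functions that holds Lebesgue almost everywhere holds everywhere.
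\item The supremum of a sequence of $\theta$-psh functions that is uniformly bounded above agrees with its upper semicontinuous regularization outside a pluripolar set.
\end{itemize}

The potential $V_\theta:=\sup\{u\in\PSH(X,\theta):u\le0\}$ is less singular than all others. It is locally bounded on the ample locus $\Amp(\theta)$, an open set with pluripolar complement. We put $\Vol(\theta):=\int_X\theta_{V_\theta}^n$.

The non-pluripolar product of $n$ closed positive $(1,1)$-currents is a non-pluripolar measure, symmetric and multilinear in the currents \cite[Section 1]{BEGZ10}. It is \emph{local}, in the sense that $\theta_{\max(u,v)}^n=\theta_u^n$ on $\{u>v\}$. It also satisfies Demailly's inequality (see \cite[Lemma 2.9]{DDL23}):
\begin{equation}\label{eq:max}
\theta_{\max(u,v)}^n\ \ge\ \id_{\{u\ge v\}}\theta_u^n+\id_{\{u<v\}}\theta_v^n .
\end{equation}
In the next three theorems, $\theta,\theta^1,\dots,\theta^n$ represent big classes.

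\begin{theorem}[{\cite[Theorem A]{BEGZ10}}]\label{thm:BEGZ}
Every non-pluripolar measure of total mass $\Vol(\theta)$ equals $\theta_u^n$ for some $u\in\PSH(X,\theta)$, and $u$ is unique up to an additive constant.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{WN19}, \cite[Theorem 1.1]{DDL18}}]\label{thm:mono}
If $u_j,v_j\in\PSH(X,\theta^j)$ and $u_j\preceq v_j$ for all $j$, then
$\int_X\theta^1_{u_1}\wedge\dots\wedge\theta^n_{u_n}\le\int_X\theta^1_{v_1}\wedge\dots\wedge\theta^n_{v_n}$.
\end{theorem}

\begin{theorem}[{\cite{Di09a}, \cite[Proposition 1.11]{BEGZ10}}]\label{thm:mixed}
If $u_j\in\PSH(X,\theta^j)$ and $\nu$ is a non-pluripolar measure with $(\theta^j_{u_j})^n\ge\nu$ for all $j$, then $\theta^1_{u_1}\wedge\dots\wedge\theta^n_{u_n}\ge\nu$.
\end{theorem}

\subsection{Model potentials}

In Theorem A we may replace $\phi$ by $P_\theta[\phi]$. This changes neither the singularity type nor, by Theorem \ref{thm:mono}, the mass. Since the envelope depends only on the singularity type, we may therefore assume for the rest of the paper that
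\[
\phi=P_\theta[\phi],\qquad m:=\int_X\theta_\phi^n>0 .
\]
We use the first condition only through its immediate consequence
\begin{equation}\label{eq:model}
w\in\PSH(X,\theta),\ w\preceq\phi\quad\Longrightarrow\quad w-\sup_Xw\le\phi\le0 .
\end{equation}
By Theorem \ref{thm:mono}, every $u\preceq\phi$ has mass at most $m$. Those of mass exactly $m$ form the \emph{relative full mass class} $\Ec(X,\theta,\phi)$, which contains every $u$ with $[u]=[\phi]$.

\subsection{Comparison and stability of subsolutions}

The two lemmas below are standard; compare \cite[Corollary 4.1]{WN19} and \cite[Lemma 2.8]{DDL21a}. We include their proofs.

\begin{lemma}\label{lem:comp}
Let $u\in\Ec(X,\theta,\phi)$, and let $v\in\PSH(X,\theta)$ satisfy $v\preceq\phi$. If $\theta_v^n\ge\theta_u^n+\delta\omega^n$ on $\{u<v\}$ for some $\delta>0$, then $u\ge v$.
\end{lemma}

\begin{proof}
By \eqref{eq:max}, $\theta_{\max(u,v)}^n\ge\theta_u^n+\delta\id_{\{u<v\}}\omega^n$. The left side has mass at most $m$, and $\theta_u^n$ has mass $m$. Hence $\{u<v\}$ has Lebesgue measure zero, so it is empty.
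\end{proof}

\begin{lemma}\label{lem:limit}
Let $\nu$ be a non-pluripolar measure, and let $w_k,w\in\PSH(X,\theta)$ with $w_k\to w$ in $L^1$. If $\theta_{w_k}^n\ge\nu$ for all $k$, then $\theta_w^n\ge\nu$.
\end{lemma}

\begin{proof}
Suppose first that the sequence is monotone. Let $g:=w_1$ if it increases and $g:=w$ if it decreases, so that $w_k,w\ge g$. For $t>0$ put $G_t:=\{g>V_\theta-t\}\cap\Amp(\theta)$. Locality gives $\theta^n_{\max(w_k,V_\theta-t)}\ge\id_{G_t}\nu$. These truncated potentials are locally bounded on $\Amp(\theta)$, so the monotone convergence theorem of Bedford and Taylor \cite{BT82} gives $\theta^n_{\max(w,V_\theta-t)}\ge\id_{G_t}\nu$. By locality again, $\theta_w^n\ge\id_{G_t}\nu$. As $t\to\infty$, the sets $G_t$ increase to the complement of a pluripolar set, so $\theta_w^n\ge\nu$.

In general, \eqref{eq:max} gives $\theta^n_{\max(w_k,\dots,w_l)}\ge\nu$. These maxima increase almost everywhere to $(\sup_{l\ge k}w_l)^*$ as $l\to\infty$, and the latter functions decrease to $w$ as $k\to\infty$. Apply the monotone case twice.
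\end{proof}

\section{Subsolutions below a given potential}\label{sec:sub}

\subsection{Construction of subsolutions}

\begin{proof}[Proof of Theorem C]
As $\theta_\psi^n$ does not charge $\{\psi=-\infty\}$, we can fix $a>0$ such that $E:=\{\psi>-a\}$ satisfies $\int_E\theta_\psi^n>\nu(X)$. In particular $E\neq\emptyset$. After adding a multiple of $\omega^n$ to $\nu$, we may assume that
\[
\nu(X)=\int_E\theta_\psi^n .
\]
For integers $k\ge a$ put $\psi_k:=\max(\psi,V_\theta-k)$. Since $[\psi_k]=[V_\theta]$, the measure $\theta_{\psi_k}^n$ has mass $\Vol(\theta)$. Since $E\subset\{\psi>V_\theta-k\}$, it agrees with $\theta_\psi^n$ on $E$. So the right side of the equation
\begin{equation}\label{eq:aux}
\theta_{w_k}^n=\nu+\id_{X\setminus E}\,\theta_{\psi_k}^n,\qquad\sup_Xw_k=0,
\end{equation}
has mass $\Vol(\theta)$, and Theorem \ref{thm:BEGZ} provides a solution $w_k\in\PSH(X,\theta)$. We claim that
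\begin{equation}\label{eq:upper}
w_k\le\psi_k+a .
\end{equation}

Put $h:=\max(\psi_k+a,w_k)$. On $E$ we have $\psi_k+a>0\ge w_k$. Hence $\{\psi_k+a<w_k\}$ lies in $X\setminus E$, where $\theta_{w_k}^n\ge\theta_{\psi_k}^n$ by \eqref{eq:aux}. It follows from \eqref{eq:max} that $\theta_h^n\ge\theta_{\psi_k}^n$ on all of $X$. Both measures have mass $\Vol(\theta)$, so they are equal. By the uniqueness in Theorem \ref{thm:BEGZ}, $h=\psi_k+c$ for a constant $c$. Evaluating at a point of $E$ gives $c=a$, which proves \eqref{eq:upper}.

A subsequence of $(w_k)$ converges in $L^1$ to some $w\in\PSH(X,\theta)$. Since $\psi_k$ decreases to $\psi$, \eqref{eq:upper} gives $w\le\psi+a$. Lemma \ref{lem:limit} gives $\theta_w^n\ge\nu$. Thus $w-a$ has the required properties.
\end{proof}

\begin{remark*}
The inequality in the hypothesis must be strict. Take $\theta=\omega$, $\nu=\omega^n$, and an unbounded $\psi$ of full mass. By Theorem \ref{thm:BEGZ} the only $w$ with $\omega_w^n\ge\nu$ are the constants, and none of them lies below $\psi$.
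\end{remark*}

\subsection{The relative $L^\infty$ estimate}

For $0\le f\in L^p(\omega^n)$, $p>1$, set
\[
A(f):=\sup\Big\{\int_X|v|^{2n}(1+f)\,\omega^n\ :\ v\in\PSH(X,\theta),\ \sup_Xv=0\Big\}.
\]
By H\"older's inequality, $A(f)\le C(1+\|f\|_{L^p})$ with $C=C(X,\omega,\theta,p)$.

\begin{theorem}\label{thm:estimate}
If $u\in\Ec(X,\theta,\phi)$ satisfies $\theta_u^n\le f\omega^n$ and $\sup_Xu=0$, then
\[
\phi-6\big(A(f)/m\big)^{1/(2n)}\le u\le\phi .
\]
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:model}. Put $\sigma:=(1+f)\omega^n$, $B:=3(A(f)/m)^{1/(2n)}$ and $U_t:=\{u<\phi-t\}$. Chebyshev's inequality shows that every $v\in\PSH(X,\theta)$ with $\sup_Xv=0$ satisfies
\begin{equation}\label{eq:cheb}
\sigma\big(v<-B/\sqrt\vep\,\big)\le(\vep/9)^nm<(\vep/4)^nm\qquad\text{for all }\vep>0 .
\end{equation}
We claim that for $t>0$ and $0<\vep<1$,
\begin{equation}\label{eq:step}
\sigma(U_t)<\vep^nm\quad\Longrightarrow\quad\sigma(U_{t+B\sqrt\vep})<(\vep/4)^nm .
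\end{equation}

Suppose that $\sigma(U_t)<\vep^nm$. Theorem C gives $v\preceq\phi$ with $\theta_v^n\ge\vep^{-n}\id_{U_t}\sigma$. Normalize $\sup_Xv=0$, so that $v\le\phi$ by \eqref{eq:model}. Then $w:=(1-\vep)\phi+\vep v-t$ satisfies $w\le\phi-t$. Hence $\{u<w\}\subset U_t$, and on this set
\[
\theta_w^n\ge\vep^n\theta_v^n\ge\sigma\ge\theta_u^n+\omega^n .
\]
By Lemma \ref{lem:comp} and $\phi\le0$, we get $u\ge w\ge\phi+\vep v-t$. Therefore $U_{t+B\sqrt\vep}\subset\{v<-B/\sqrt\vep\}$, and \eqref{eq:step} follows from \eqref{eq:cheb}.

Since $U_B\subset\{u<-B\}$, \eqref{eq:cheb} with $v=u$ and $\vep=1$ gives $\sigma(U_B)<4^{-n}m$. Let $t_1:=B$ and $t_{j+1}:=t_j+2^{-j}B$. Induction using \eqref{eq:step} with $\vep=4^{-j}$ gives $\sigma(U_{t_j})<4^{-jn}m$ for all $j$. As $t_j<2B$, we conclude that $\sigma(U_{2B})=0$. So $u\ge\phi-2B$ almost everywhere, and hence everywhere.
\end{proof}

\section{Monge-Amp\`ere equations with prescribed singularity type}\label{sec:CY}

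\begin{theorem}\label{thm:CY}
Let $\mu$ be a non-pluripolar measure with $\mu(X)=m$. Then there is $u\in\Ec(X,\theta,\phi)$ with $\theta_u^n=\mu$, and it is unique up to an additive constant.
\end{theorem}

\begin{proof}
\textbf{Existence.} For $k\ge1$, Theorem C gives $u_k\preceq\phi$ with $\theta_{u_k}^n\ge(1-1/k)\mu$. Normalize $\sup_Xu_k=0$, so that $u_k\le\phi$ by \eqref{eq:model}. A subsequence converges in $L^1$ to some $u\in\PSH(X,\theta)$ with $u\le\phi$. By Lemma \ref{lem:limit}, $\theta_u^n\ge(1-1/k)\mu$ for every $k$, so $\theta_u^n\ge\mu$. Since $\theta_u^n$ has mass at most $m$, equality holds.

\medskip\noindent\textbf{Uniqueness.} We first show that any two solutions $u,v\in\Ec(X,\theta,\phi)$ satisfy
\begin{equation}\label{eq:dichotomy}
\mu(u<v)<m\quad\Longrightarrow\quad u\ge v .
\end{equation}
The measure $\mu':=\id_{\{u<v\}}\mu$ has mass less than $\int_X\theta_v^n$. So Theorem C, applied with $\psi=v$, gives $w\le v$ with $\theta_w^n\ge\mu'+\delta\omega^n$ for some $\delta>0$. For $0<\vep<1$ put $v_\vep:=(1-\vep)v+\vep w\le v$. Theorem \ref{thm:mixed} gives $\theta_v^{n-k}\wedge\theta_w^k\ge\mu'$ for every $k$, and the term $k=n$ contributes $\delta\omega^n$ in addition. Thus
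\[
\theta_{v_\vep}^n=\sum_{k=0}^n\binom nk(1-\vep)^{n-k}\vep^k\,\theta_v^{n-k}\wedge\theta_w^k\ \ge\ \mu'+\vep^n\delta\omega^n .
\]
On $\{u<v_\vep\}\subset\{u<v\}$ we have $\mu'=\theta_u^n$, so Lemma \ref{lem:comp} gives $u\ge v_\vep$. Letting $\vep\to0$, we obtain $u\ge v$ on $\{w>-\infty\}$, and hence everywhere. This proves \eqref{eq:dichotomy}.

Now let $u,v$ be any two solutions. The function $u-v$ is finite $\mu$-almost everywhere, so it has a median $t\in\mathbb R$:
\[
\mu(u<v+t)\le m/2,\qquad\mu(v+t<u)\le m/2 .
\]
Applying \eqref{eq:dichotomy} to the pairs $(u,v+t)$ and $(v+t,u)$ gives $u=v+t$.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Apply Theorem \ref{thm:CY} to $\mu=f\omega^n$. The solution has $[u]=[\phi]$ by Theorem \ref{thm:estimate}. Uniqueness holds because every potential of type $[\phi]$ lies in $\Ec(X,\theta,\phi)$.
\end{proof}

\section{The Aubin-Yau equation}\label{sec:AY}

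We use Perron's method, with Theorem C in place of the usual local balayage.

\begin{theorem}\label{thm:AY}
Let $\lambda>0$, and let $\mu\neq0$ be a non-pluripolar measure. Then there is a unique $u\in\Ec(X,\theta,\phi)$ with $\theta_u^n=e^{\lambda u}\mu$.
\end{theorem}

\begin{proof}
Consider the family of subsolutions
\[
\Sc:=\{w\in\PSH(X,\theta)\ :\ w\preceq\phi,\ \theta_w^n\ge e^{\lambda w}\mu\}.
\]
It is stable under maxima by \eqref{eq:max}. Theorem \ref{thm:CY} gives $u_0\in\Ec(X,\theta,\phi)$ with $\theta_{u_0}^n=m\mu/\mu(X)$, and $u_0-C\in\Sc$ for large $C$.

\medskip\noindent\textbf{Step 1.} We show that $\Sc$ is uniformly bounded above. Otherwise there are $w_k\in\Sc$ with $M_k:=\sup_Xw_k\ge4^k$. The series $g:=\sum_{k\ge1}2^{-k}(w_k-M_k)$ has nonpositive terms and converges in $L^1$. So $g$ is quasi-psh, and hence finite $\mu$-almost everywhere. Then $w_k\ge4^k+2^kg\to+\infty$ $\mu$-almost everywhere. By Fatou's lemma, this contradicts $\int_Xe^{\lambda w_k}d\mu\le\int_X\theta_{w_k}^n\le m$.

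\medskip\noindent\textbf{Step 2.} We show that $u:=(\sup\Sc)^*$ belongs to $\Sc$. Step 1 and \eqref{eq:model} give $u_0\preceq u\preceq\phi$, so $u\in\Ec(X,\theta,\phi)$. By Choquet's lemma, some sequence $w_k\in\Sc$ increases to $u$ outside a pluripolar set. Lemma \ref{lem:limit}, applied to $(w_l)_{l\ge k}$, gives $\theta_u^n\ge e^{\lambda w_k}\mu$ for each $k$. Letting $k\to\infty$ gives $\theta_u^n\ge e^{\lambda u}\mu$.

\medskip\noindent\textbf{Step 3.} We show that $u$ is a solution. If it is not, then $\int_Xe^{\lambda(u+\delta)}d\mu<\int_X\theta_u^n$ for some $\delta>0$. Theorem C, applied with $\psi=u$, gives $w\preceq u$ with $\theta_w^n\ge e^{\lambda(u+\delta)}\mu$. Add a constant to $w$ so that $\delta$ is the least number for which $w\le u+\delta$. Then $\theta_w^n\ge e^{\lambda w}\mu$, so $w\in\Sc$. Hence $w\le u$, contradicting the minimality of $\delta$.

\medskip\noindent\textbf{Step 4.} Let $v\in\Ec(X,\theta,\phi)$ be any solution. Then $v\in\Sc$, so $v\le u$ and $\theta_v^n=e^{\lambda v}\mu\le e^{\lambda u}\mu=\theta_u^n$. The masses agree, so $\theta_v^n=\theta_u^n$ and $v=u$ $\mu$-almost everywhere. By Theorem \ref{thm:CY}, $u$ and $v$ differ by a constant, which must be zero.
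\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
Apply Theorem \ref{thm:AY} to $\mu=f\omega^n$, and put $M:=\sup_Xu$. Since $\theta_u^n\le e^{\lambda M}f\omega^n$, Theorem \ref{thm:estimate} gives
\[
\phi-6\big(A(e^{\lambda M}f)/m\big)^{1/(2n)}\le u-M\le\phi .
\]
So $[u]=[\phi]$, and uniqueness follows from Theorem \ref{thm:AY}.

This bound is uniform. Indeed, $\int_Xe^{\lambda u}d\mu=m=\mu(X)$ gives $M\ge0$ and, by Jensen's inequality, $\int_Xu\,d\mu\le0$. Hence $M\le m^{-1}\int_X(M-u)\,d\mu\le(A(f)/m)^{1/(2n)}$ by H\"older's inequality.
\end{proof}

\section{Log-concavity of volume}\label{sec:log}

As in \cite{DDL21a}, we combine the mixed inequality with monotonicity. Theorem C lets us work directly with the given currents.

\begin{proof}[Proof of Theorem B]
We may assume that every mass $\int_X\langle T_j^n\rangle$ is positive. Then every class $\{T_j\}$ is big \cite[Section 1]{BEGZ10}. By homogeneity we may also assume that $\int_X\langle T_j^n\rangle=\int_X\omega^n=1$.

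Write $T_j=\theta^j_{u_j}$ and fix $0<c<1$. Theorem C gives $w_j\in\PSH(X,\theta^j)$ with $w_j\le u_j$ and $(\theta^j_{w_j})^n\ge c\,\omega^n$. By Theorems \ref{thm:mono} and \ref{thm:mixed},
\[
\int_X\langle T_1\wedge\dots\wedge T_n\rangle\ \ge\ \int_X\theta^1_{w_1}\wedge\dots\wedge\theta^n_{w_n}\ \ge\ c .
\]
Letting $c\to1$ proves the inequality.

Put $F(T):=(\int_X\langle T^n\rangle)^{1/n}$. Expanding $\langle(S+T)^n\rangle$ and applying the inequality to each term gives $F(S+T)\ge F(S)+F(T)$. Since $F$ is homogeneous of degree one, it is concave, and therefore so is $n\log F$.
\end{proof}

\begin{thebibliography}{DDL21b}
\footnotesize
\setlength{\itemsep}{1pt}

\bibitem[ALS25]{ALS25} O. Alehyane, C. H. Lu, M. Salouf, Monge-Amp\`ere equations with prescribed singularities on compact Hermitian manifolds, arXiv:2511.02339.

\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

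\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge-Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010), 199--262.

\bibitem[DZZ26]{DZZ26} Q.-T. Dang, L. Zhang, B. Zhou, Uniform estimates for complex Monge-Amp\`ere equations: big cohomology classes, arXiv:2608.19600.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza, C. H. Lu, Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity, Anal. PDE 11 (2018), 2049--2087.

\bibitem[DDL21a]{DDL21a} T. Darvas, E. Di Nezza, C. H. Lu, Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity, Math. Ann. 379 (2021), 95--132; arXiv:1807.00276.

\bibitem[DDL21b]{DDL21b} T. Darvas, E. Di Nezza, C. H. Lu, The metric geometry of singularity types, J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem[DDL23]{DDL23} T. Darvas, E. Di Nezza, C. H. Lu, Relative pluripotential theory on compact K\"ahler manifolds, arXiv:2303.11584.

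\bibitem[Di09a]{Di09a} S. Dinew, An inequality for mixed Monge-Amp\`ere measures, Math. Z. 262 (2009), 1--15.

\bibitem[Di09b]{Di09b} S. Dinew, Uniqueness in $\Ec(X,\omega)$, J. Funct. Anal. 256 (2009), 2113--2122.

\bibitem[DV20]{DV20} D. T. Do, D.-V. Vu, Complex Monge-Amp\`ere equations with solutions in finite energy classes, arXiv:2010.08619.

\bibitem[GL25]{GL25} V. Guedj, C. H. Lu, Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds, J. Eur. Math. Soc. 27 (2025), 1185--1208.

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, Degenerate complex Monge-Amp\`ere equations, EMS Tracts in Mathematics 26, 2017.

\bibitem[GPT23]{GPT23} B. Guo, D. H. Phong, F. Tong, On $L^\infty$ estimates for complex Monge-Amp\`ere equations, Ann. of Math. 198 (2023), 393--418.

\bibitem[Ko98]{Ko98} S. Ko{\l}odziej, The complex Monge-Amp\`ere equation, Acta Math. 180 (1998), 69--117.

\bibitem[Li26]{Li26} X. Li, Monge-Amp\`ere type equations on compact Hermitian manifolds with bounded mass property, arXiv:2601.13446.

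\bibitem[Liu24]{Liu24} J. Liu, On relative $L^\infty$ estimate for complex Monge-Amp\`ere equations, arXiv:2410.04393.

\bibitem[LN19]{LN19} C. H. Lu, V.-D. Nguyen, Complex Hessian equations with prescribed singularity on compact K\"ahler manifolds, arXiv:1909.02469.

\bibitem[WN19]{WN19} D. Witt Nystr\"om, Monotonicity of non-pluripolar Monge-Amp\`ere masses, Indiana Univ. Math. J. 68 (2019), 579--591.

\bibitem[Ya78]{Ya78} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
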